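# Condensation in random contingency tables with stretched-exponential weights: concave transport and the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large i.i.d. matrix conditioned on its row and column sums is well understood when an exponential tilt of the entries reproduces these margins. For heavy-tailed entries such a tilt need not exist. We solve the problem for stretched-exponential entries, $\log p(k)\sim-\kappa k^\alpha$ with $\alpha\in(0,1)$, and all margins of linear size in $m\times n$ tables with $m\asymp n$. The margins split canonically into a bulk and an excess. Their log-probability is an entropy term of order $n^2$ plus a term of order $n^{1+\alpha}$, given by a concave transportation problem for the excess. The conditioned table is a tilted background plus a near-optimal transport plan, essentially supported on a forest. For constant margins we solve the transportation problem, and the sizes of the large entries turn out to be the remainders in the Euclidean algorithm for $m/n$. Consequently, the rate has a cusp at every rational aspect ratio, and square tables condense on a permutation matrix.

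## 1 Introduction

A contingency table is a matrix of non-negative integers with prescribed row and column sums, called its margins. Barvinok [5] showed that a uniformly chosen table with smooth margins is, on large sets of cells, close to a *typical table* that maximizes an entropy. Barvinok and Hartigan [6] turned this principle into an enumeration formula, and Dittmer, Lyu and Pak [10] found a phase transition caused by a few heavy rows and columns. Lyu and Mukherjee [19] posed the general question of describing an i.i.d. matrix with an arbitrary base law $p$ after conditioning on its margins. They compare it with a matrix of independent entries with laws proportional to $p(k)e^{(u_i+v_j)k}$, where $u$ and $v$ make the expected margins equal to the prescribed ones. For *tame* margins, where these tilts stay away from the boundary of their domain, they obtain the law of an entry, concentration in cut norm and the limiting singular value distribution. Duan, Lyu and Powell [11] have since studied the Poisson case further.

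This theory requires that the tilt exists. If $p$ has finite mean $\mu$ and no exponential moments, then every admissible tilt has mean at most $\mu$, so the requirement already fails for constant margins of density $\rho>\mu$. With a single constraint, this obstruction causes the classical condensation of random allocations and zero-range processes, in which one summand absorbs the surplus. See Nagaev [20], Grosskinsky, Schütz and Spohn [14], Armendáriz and Loulakis [3], Armendáriz, Grosskinsky and Loulakis [2], and the survey [16]. Grosskinsky [13] treated two conserved quantities. Gantert, Prochno and Tuchel [12] showed that a deviation of a sum of stretched-exponential vectors in a fixed dimension $k$ needs at most $k$ large summands. Angel, Hanney and Evans [1] studied condensation in matrices where only the row sums are conserved.

A table is subject to $m+n-1$ independent constraints, and each large entry must fit a row and a column at once. To our knowledge, the question of Lyu and Mukherjee has remained open in this condensed regime, even for square tables with constant margins.

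We answer it for stretched-exponential $p$ and all margins of linear size. Theorem A gives the log-probability of the margins up to $o(n^{1+\alpha})$, the precision at which the condensate becomes visible. Theorem B describes the conditioned table. Theorem C extends the description of the bulk to heavier tails, including power laws. For constant margins, Theorem 3.2 determines the condensate explicitly (see Table 1).

Our proofs use the truncation estimate and the extreme-point reduction that appear in fixed dimension in [12]. Since the number of constraints grows and the constraints are exact, we also need a lower bound on the probability of hitting given margins. For general weights, the corresponding loss in [19] is $\exp(O(n^{3/2}\log^2 n))$, which is too large when $\alpha\le 1/2$. Proposition 5.3 reduces it to $\exp(O(n\log n))$.

Section 2 states the main results and Section 3 their applications. Section 4 collects the known facts that we use, and all proofs are in Section 5.

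| Regime | Log-probability of the margins | Entries of order $n$ |
|---|---|---|
| $\rho\le\mu$ | $-mn\,I(\rho)+O(n\log n)$ | $o(n)$ many |
| $\rho>\mu$, $m=n$ | $\sim-\kappa(\rho-\mu)^\alpha n^{1+\alpha}$ | close to a permutation |
| $\rho>\mu$, $m/n\to\gamma$ | $\sim-\kappa(\rho-\mu)^\alpha W_\alpha(\gamma)\,n^{1+\alpha}$ | sizes given by the Euclidean algorithm |

**Table 1.** Row sums $\rho n$ and column sums $\rho m$ under Assumption 2.2. The functions $I$ and $W_\alpha$ are defined in Remark 2.4 and (3.1).

## 2 Main results

For an $m\times n$ matrix $x$, let $\operatorname{row}(x)$ and $\operatorname{col}(x)$ be its vectors of row and column sums, and put
$$\|x\|_\square:=\max_{\sigma\in\{\pm1\}^m,\ \tau\in\{\pm1\}^n}\ \sum_{i,j}\sigma_i\tau_jx_{ij}.$$
Both $\|\operatorname{row}(x)\|_1$ and $\|\operatorname{col}(x)\|_1$ are at most $\|x\|_\square$. Let $T(r,c)$ be the polytope of non-negative real matrices with margins $(r,c)$. We identify a set of cells with a bipartite graph on the rows and columns, so a *forest* has at most $m+n-1$ cells.

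Throughout, $p$ is a probability mass function on $\mathbb N_0$ with
$$p(k)>0\ \text{ for all }k,\qquad \mu:=\sum_k kp(k)<\infty,\qquad \log p(k)=o(k).\tag{2.1}$$
The number of rows $m$ and the margins $r\in\mathbb N^m$, $c\in\mathbb N^n$ depend on $n\to\infty$. They always satisfy the first assumption below. The second is imposed where stated.

**Assumption 2.1.** We have $\sum_ir_i=\sum_jc_j$, and for some fixed $\delta\in(0,1)$,
$$\delta n\le m\le n,\qquad \delta n\le r_i,\,c_j\le n/\delta\quad\text{for all }i,j.$$

**Assumption 2.2.** There are $\alpha\in(0,1)$ and $\kappa>0$ with $\log p(k)\sim-\kappa k^\alpha$ as $k\to\infty$.

Let $Z(r,c)$ be the probability that a matrix with i.i.d. entries of law $p$ lies in $T(r,c)$. Let $X$ be such a matrix conditioned on this event.

### 2.1 Condensation and concave transport

For $\theta\le0$ set $\psi(\theta):=\log\sum_kp(k)e^{\theta k}$ and $p_\theta(k):=p(k)e^{\theta k-\psi(\theta)}$. The law $p_\theta$ has mean $\psi'(\theta)\in(0,\mu]$.

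**Definition 2.3** (Bulk and excess). Let
$$H(r,c):=\max_{u\le0,\ v\le0}\Big\{\langle u,r\rangle+\langle v,c\rangle-\sum_{i,j}\psi(u_i+v_j)\Big\},\tag{2.2}$$
and put $\theta_{ij}:=u_i+v_j$ for a maximizer $(u,v)$. The *bulk table* is $z_{ij}:=\psi'(\theta_{ij})$. The *excess margins* are
$$a:=r-\operatorname{row}(z),\qquad b:=c-\operatorname{col}(z).$$

By Lemma 5.1, these objects are well defined and $a,b\ge0$. The cost of the excess is
$$\mathcal C_\alpha(a,b):=\min\Big\{\sum_{i,j}e_{ij}^\alpha:\ e\in T(a,b)\Big\}.$$

**Theorem A** (Probability of the margins). *Under Assumption 2.2,*
$$\log Z(r,c)=-H(r,c)-\kappa\,\mathcal C_\alpha(a,b)+o(n^{1+\alpha}).$$
*If $a=0$, the error term is $O(n\log n)$.*

We always have $\mathcal C_\alpha(a,b)=O(n^{1+\alpha})$. This is the exact order when $\|a\|_1\asymp n^2$, because $\mathcal C_\alpha(a,b)\ge(n/\delta)^{\alpha-1}\|a\|_1$.

Given a threshold $L$, write $x=x^{\le}+x^{>}$, where $x^{\le}_{ij}:=x_{ij}\mathbf 1\{x_{ij}\le L\}$.

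**Theorem B** (Structure of the conditioned table). *Let Assumption 2.2 hold, and let $L=L_n$ satisfy $(\log n)^{1/\alpha}\ll L\ll n$. Then the following hold, with (i)–(iii) understood in probability.*

*(i) $\|X^{\le}-z\|_\square=o(n^2)$. Hence $\|\operatorname{row}(X^>)-a\|_1+\|\operatorname{col}(X^>)-b\|_1=o(n^2)$.*

*(ii) $\sum_{i,j}(X^>_{ij})^\alpha=\mathcal C_\alpha(a,b)+o(n^{1+\alpha})$.*

*(iii) There is a random forest $F$ such that $\sum_{(i,j)\notin F}X^>_{ij}=o(n^2)$.*

*(iv) Let $k=o(n^{1-\alpha})$. The total variation distance between the law of $(X_{ij})_{(i,j)\in A}$ and $\bigotimes_{(i,j)\in A}p_{\theta_{ij}}$, averaged over all sets $A$ of $k$ cells, tends to $0$.*

Thus, up to negligible mass, the excess is carried by at most as many entries as there are constraints, and these entries form an almost optimal transport plan.

**Remark 2.4.** Let $I(x):=\sup_{\theta\le0}(\theta x-\psi(\theta))$, which vanishes on $[\mu,\infty)$. For $x\in T(r,c)$,
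$$\sum_{i,j}I(x_{ij})\ge\sum_{i,j}\big(\theta_{ij}x_{ij}-\psi(\theta_{ij})\big)=H(r,c).$$
By Lemma 5.1(a), equality holds for every $x=z+e$ with $e\in T(a,b)$. The entropy principle therefore gives a whole polytope of typical tables, and the concave cost selects among them.

### 2.2 Heavier tails

The description of the bulk does not depend on the form of the tail.

**Theorem C** (Equivalence of ensembles). *Assume only (2.1) and Assumption 2.1. Then $\log Z(r,c)=-H(r,c)+o(n^2)$. Moreover, Theorem B(i) holds for some sequence $L_n\to\infty$, and Theorem B(iv) holds for each fixed $k$.*

We do not determine the shape of the condensate in this generality.

## 3 Applications

Assumption 2.2 is in force in this section.

### 3.1 Constant margins and the Euclidean algorithm

For $\gamma\in(0,1]$, put $\ell_{-1}:=1$ and $\ell_0:=\gamma$. For $k\ge0$, as long as $\ell_k>0$, define $q_k\in\mathbb N$ and $\ell_{k+1}$ by
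$$\ell_{k-1}=q_k\ell_k+\ell_{k+1},\qquad0\le\ell_{k+1}<\ell_k.$$
The $q_k$ are the continued fraction digits of $\gamma$. Summing over these $k$, set
$$\nu_\gamma:=\sum_kq_k\ell_k\,\delta_{\ell_k},\qquad W_\alpha(\gamma):=\int x^\alpha\,\nu_\gamma(dx)=\sum_kq_k\ell_k^{1+\alpha}.\tag{3.1}$$

**Proposition 3.1.** *Let $m\le n$ and $\gamma=m/n$. There is an $m\times n$ matrix $e^*\in T(\mathbf 1,\gamma\mathbf 1)$ whose non-zero entries consist of $nq_k\ell_k$ entries equal to $\ell_k$ for each $k$. For all $e\in T(\mathbf 1,\gamma\mathbf 1)$ and $s>0$,*
$$\sum_{i,j}\min(e_{ij},s)\ge\sum_{i,j}\min(e^*_{ij},s).\tag{3.2}$$
*In particular, $\mathcal C_\alpha(\mathbf 1,\gamma\mathbf 1)=nW_\alpha(\gamma)$.*

Up to normalization, $e^*$ is the greedy coupling of [17] for two uniform distributions. Inequality (3.2) says that it majorizes every other coupling. A quantum analogue for the lexicographic order is given in [18].

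**Theorem 3.2.** *Let $m/n\to\gamma\in(0,1]$ and $\rho>\mu$. Suppose that $r_i=\rho n+o(n)$ and $c_j=\rho m+o(n)$, uniformly in $i$ and $j$. Then*
$$\lim_{n\to\infty}\frac1{n^{1+\alpha}}\log Z(r,c)=-\kappa(\rho-\mu)^\alpha W_\alpha(\gamma).$$
*For every continuous $g$ with compact support in $(0,\infty)$,*
$$\frac1n\sum_{i,j}g\Big(\frac{X_{ij}}{(\rho-\mu)n}\Big)\longrightarrow\int g\,d\nu_\gamma\qquad\text{in probability}.$$

The limit $\nu_\gamma$ does not depend on $p$. Its total mass is $1+\gamma$ for irrational $\gamma$, so the bound $m+n-1$ on the number of large entries is then asymptotically attained. For rational $\gamma$ with denominator $N$, the mass is $1+\gamma-1/N$. The rate also detects rationality.

**Proposition 3.3.** *The function $W_\alpha$ is continuous on $(0,1]$. If $\gamma_0\in(0,1]$ is rational with denominator $N$ in lowest terms, then*
$$W_\alpha(\gamma_0+h)=W_\alpha(\gamma_0)+N^{\alpha-1}|h|^\alpha+O(|h|)\qquad(h\to0,\ \gamma_0+h\le1).$$

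### 3.2 Square tables and their singular values

For tame constant margins, the singular values of the centered table live on the scale $\sqrt n$ and are described by the Marchenko–Pastur law [19]. In the condensed regime, both the scale and the limit change.

**Corollary 3.4.** *In Theorem 3.2, let $m=n$, and let $L$ be as in Theorem B. There is a random permutation matrix $\Pi$ such that, in probability,*
$$\sum_{i,j}\big|X^>_{ij}-(\rho-\mu)n\,\Pi_{ij}\big|=o(n^2)\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\Big(\frac{s_i(X)}n-(\rho-\mu)\Big)^2\to0,$$
*where $s_1(X),\dots,s_n(X)$ are the singular values of $X$.*

### 3.3 Further examples

- **Zero-range weights.** The weights $p(k)\propto\prod_{l=1}^k(1+\lambda l^{\alpha-1})^{-1}$ with $\lambda>0$ satisfy Assumption 2.2 with $\kappa=\lambda/\alpha$.

- **Symmetric margins.** If $m=n$ and $r=c$, then $\theta$ is symmetric by uniqueness, so $a=b$. Since $\sum_je_{ij}^\alpha\ge a_i^\alpha$, the diagonal plan is optimal and $\mathcal C_\alpha(a,b)=\sum_ia_i^\alpha$.

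- **Condensation at low density.** Let $m=n$ be even. Take $r_i=c_i=\lfloor3\mu n/4\rfloor$ for $i\le n/2$ and $r_i=c_i=\lfloor\mu n/8\rfloor$ otherwise. Since $z_{ij}\le\mu$ and $\operatorname{col}(z)\le c$, the first $n/2$ rows of $z$ have total mass at most $\mu n^2/4+\mu n^2/16$. Hence $\|a\|_1\ge\mu n^2/16-n$. The table condenses although every row and column has density below $\mu$.

## 4 Preliminaries

The letter $C$ denotes constants that do not depend on $n$. Let $\mathsf h(\omega):=-\omega\log\omega-(1-\omega)\log(1-\omega)$, and recall that $\log2-\mathsf h(\frac12+t)\le4t^2$ for $|t|\le\frac12$.

**Proposition 4.1** (Gurvits [15, Theorem 5.1]; see also [7, Section 2.5]). *Let $G$ be a set of cells of an $m\times n$ matrix with $m\le n$, and let $d\in\mathbb N_0^m$, $d'\in\mathbb N_0^n$ have equal sums. The number of $0/1$ matrices supported in $G$ with margins $(d,d')$ is at least*
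$$(n+1)^{-2n}\inf_{x,y>0}\ \prod_ix_i^{-d_i}\prod_jy_j^{-d'_j}\prod_{(i,j)\in G}(1+x_iy_j).$$

The cited bound has at most one factor for each row and column. Each factor is the largest atom of a binomial law with at most $n$ trials, and we have bounded it below by $1/(n+1)$.

If $(d,d')$ are the margins of some $\omega\in[0,1]^G$, then the weighted AM–GM inequality $1+t\ge e^{\mathsf h(\omega_{ij})}t^{\omega_{ij}}$ shows that the number of such matrices is at least
$$(n+1)^{-2n}\exp\Big(\sum_{(i,j)\in G}\mathsf h(\omega_{ij})\Big).\tag{4.1}$$

**Proposition 4.2** (Matrix rounding, Baranyai [4]). *For every real matrix $e$ there is an integer matrix $\hat e$ such that each entry, row sum and column sum of $\hat e$ is the floor or the ceiling of the corresponding quantity for $e$.*

We also use the elementary identity
$$x^\alpha=\alpha(1-\alpha)\int_0^\infty\min(x,s)\,s^{\alpha-2}\,ds,\qquad x\ge0.\tag{4.2}$$

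## 5 Proofs

We begin with three auxiliary results, then prove Theorems A, B and C, and finally the applications.

### 5.1 Preliminary lemmas

Let $\mathbb Q:=\bigotimes_{i,j}p_{\theta_{ij}}$ and abbreviate $T:=T(r,c)$.

**Lemma 5.1.** *(a) The maximum in (2.2) is attained, and $\theta$ does not depend on the maximizer. We have $a,b\ge0$, and $\theta_{ij}=0$ whenever $a_ib_j>0$.*

*(b) There is $\beta=\beta(p,\delta)>0$ such that $p_{\theta_{ij}}(0),\,p_{\theta_{ij}}(1)\ge\beta$ for all $i,j$. Also, $p_{\theta_{ij}}(k)\le p(k)/p(0)$ for all $k$.*

*(c) We have $Z(r,c)=e^{-H(r,c)}\mathbb Q(T)$, and $X$ has law $\mathbb Q(\,\cdot\mid T)$.*

*Proof.* (a) On $(-\infty,0]$, the function $\psi$ is continuously differentiable and strictly convex, with $\log p(0)\le\psi\le0$. The objective in (2.2) therefore tends to $-\infty$ as $(u,v)$ tends to infinity in the orthant, so a maximizer exists. Strict convexity gives uniqueness of $\theta$.

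The partial derivative of the objective in $u_i$ at a maximizer is $a_i$. Thus $a_i\ge0$, with equality if $u_i<0$. The same holds for $b_j$ and $v_j$.

(b) Choose $K>0$ with $\psi'(-K)<\delta$. If $u_i<0$, then
$$\delta n\le r_i=\sum_j\psi'(u_i+v_j)\le n\psi'(u_i),$$
so $u_i>-K$. Likewise $v_j>-K$. The claims follow with $\beta:=\min\{p(0),p(1)e^{-2K}\}$.

(c) For an integer matrix $x\in T$ we have $\sum\theta_{ij}x_{ij}=\langle u,r\rangle+\langle v,c\rangle$. Hence $\prod p(x_{ij})=e^{-H(r,c)}\mathbb Q(\{x\})$. ∎

Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing with $\varphi(0)=0$. Such a function is subadditive. Write $\mathcal C_\varphi(a,b):=\min_{e\in T(a,b)}\sum\varphi(e_{ij})$.

**Lemma 5.2.** *Let $(a,b)$ and $(a',b')$ be the margins of any two non-negative $m\times n$ matrices with $m\le n$.*

*(a) Some minimizer for $\mathcal C_\varphi(a,b)$ is supported on a forest, and $\mathcal C_\varphi(a,b)\le2n\,\varphi\big(\|a\|_1/(2n)\big)$.*

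*(b) With $\Delta:=\|a-a'\|_1+\|b-b'\|_1$, we have $|\mathcal C_\varphi(a,b)-\mathcal C_\varphi(a',b')|\le2n\,\varphi\big(\Delta/(2n)\big)$.*

*Proof.* (a) A concave function on $T(a,b)$ attains its minimum at an extreme point. The support of an extreme point contains no cycle, since otherwise we could add $\pm\varepsilon$ alternately along the cycle. There are thus at most $2n$ non-zero entries, and Jensen's inequality gives the bound.

(b) Start with a minimizer for $(a',b')$. Scale down each row whose sum exceeds $a_i$ until it equals $a_i$, and then treat the columns in the same way. The cost does not increase, and the removed mass is at most $\|(a'-a)_+\|_1+\|(b'-b)_+\|_1$.

The resulting matrix has margins at most $(a,b)$. Its total mass falls short of $\|a\|_1$ by at most
$$\|(a-a')_+\|_1+\|(b'-b)_+\|_1\le\Delta.$$
Add a minimizer for the missing margins. By (a) and subadditivity, the cost grows by at most $2n\varphi(\Delta/(2n))$. Exchanging the roles of the two pairs completes the proof. ∎

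The next proof extracts a fair Bernoulli part from the entries, as in [9], and applies Proposition 4.1 to that part.

**Proposition 5.3** (Hitting the margins exactly). *Let $\delta n\le m\le n$. Let $Y$ be an $m\times n$ matrix with independent entries in $\mathbb N_0$ such that*
$$\mathbb P(Y_{ij}=0)\ge\beta,\qquad\mathbb P(Y_{ij}=1)\ge\beta,\qquad\mathbb EY_{ij}^6\le A.$$
*Let $r',c'$ be integer vectors with equal sums that differ from the margins of $\mathbb EY$ by at most $R\le\beta^3\delta n/100$ in each coordinate. Then, for $n\ge n_0(\beta,\delta,A)$,*
$$\mathbb P\big(Y\in T(r',c')\big)\ge\exp\big(-C_0R^2-C_1n\log n\big),$$
*where $C_0=C_0(\beta,\delta)$ and $C_1=C_1(\beta,\delta,A)$.*

*Proof.* Put each cell into a random set $G$ with probability $\beta$. Let $\xi_{ij}$ be uniform on $\{0,1\}$, and let $V_{ij}$ have law
$$\big(\mathbb P(Y_{ij}\in\cdot)-\tfrac\beta2\delta_0-\tfrac\beta2\delta_1\big)/(1-\beta).$$
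Take all these variables independent. We may assume that $Y=\xi$ on $G$ and $Y=V$ off $G$.

Let $M:=\mathbb E[Y\mid G,V]$, which equals $\frac12$ on $G$ and $V$ off $G$. Put $D:=r'-\operatorname{row}(M)$ and $D':=c'-\operatorname{col}(M)$.

*Step 1: two likely events.* The entries of $M$ are independent, with $\mathbb EM=\mathbb EY$ and $\mathbb EM_{ij}^6\le A$. The probability that one of them exceeds $\sqrt{n/\log n}$ is at most $A(\log n)^3/n$. Truncation at this level changes the expected margins by $o(1)$. Bernstein's inequality and a union bound now show that, with probability tending to one,
$$\|D\|_\infty,\ \|D'\|_\infty\le R':=R+C\sqrt{n\log n},\qquad C=C(A).\tag{5.1}$$

By Chernoff's bound, with probability tending to one, every column has at least $\beta m/2$ neighbors in $G$, and any two rows, equal or not, have at least $\beta^2n/2$ common neighbors. Call $(i',j')$ a *detour* for $(i,j)$ if $(i,j')$, $(i',j')$ and $(i',j)$ lie in $G$. On the event just described,
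$$\text{every cell has at least }\beta^3mn/4\text{ detours}.\tag{5.2}$$
Fix $(G,V)$ satisfying (5.1) and (5.2).

*Step 2: a fractional correction on $G$.* Since $\sum_iD_i=\sum_jD_j'$, the matrix
$$U_{ij}:=\frac{D_i}n+\frac{D'_j}m-\frac{\sum_lD_l}{mn}$$
has margins $(D,D')$. It satisfies $|U_{ij}|\le3R'/(\delta n)$.

Let $E_{ij}$ denote the matrix units. For a detour $(i',j')$, the matrix $E_{ij'}-E_{i'j'}+E_{i'j}$ is supported in $G$ and has the same margins as $E_{ij}$. In $U=\sum U_{ij}E_{ij}$, replace each $E_{ij}$ by the average of these matrices over its detours. This gives a matrix $h$ supported in $G$ with margins $(D,D')$.

A given cell occurs at most $3mn$ times as $(i,j,i',j')$ varies. By (5.2), for large $n$,
$$\max_{i,j}|h_{ij}|\le\frac{36R'}{\beta^3\delta n}\le\frac12.$$

*Step 3: counting.* Given $(G,V)$, we have $Y\in T(r',c')$ exactly when $\xi|_G$ has the margins of $\omega:=\frac12+h\in[0,1]^G$. These margins are integers, because they equal $(r',c')$ minus the margins of $V\mathbf 1_{G^c}$. By (4.1), the conditional probability is at least
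$$2^{-|G|}(n+1)^{-2n}\exp\Big(\sum_G\mathsf h(\omega_{ij})\Big)\ge(n+1)^{-2n}\exp\Big(-4\sum_Gh_{ij}^2\Big).$$
Finally, $\sum_Gh_{ij}^2\le(36R')^2/(\beta^3\delta)^2$. Averaging over $(G,V)$ proves the claim. ∎

### 5.2 Proof of Theorem A

In this subsection Assumption 2.2 holds, $Y$ has law $\mathbb Q$, and $L$ is as in Theorem B. Write $\mathcal C:=\mathcal C_\alpha(a,b)$, which is $O(n^{1+\alpha})$ by Lemma 5.2(a). We start with the lower bound.

**Lemma 5.4** (Lower bound). *We have $\log\mathbb Q(T)\ge-\kappa\mathcal C-o(n^{1+\alpha})$. If $a=0$, then $\log\mathbb Q(T)\ge-Cn\log n$.*

*Proof.* Let $e\in T(a,b)$ be a minimizer whose support $F$ is a forest, and round it to $\hat e$ by Proposition 4.2. Then $\hat e\ge0$ is supported in $F$, and $\sum\hat e_{ij}^\alpha\le\mathcal C+2n$.

The vectors $r':=r-\operatorname{row}(\hat e)$ and $c':=c-\operatorname{col}(\hat e)$ differ from the margins of $z=\mathbb EY$ by at most $1$ in each coordinate. Lemma 5.1(b) and Proposition 5.3 give
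$$\mathbb Q(T(r',c'))\ge e^{-Cn\log n}.$$
This settles the case $a=0$.

In general, $y\mapsto y+\hat e$ maps the integer points of $T(r',c')$ injectively into $T$. Since $\theta=0$ on $F$ by Lemma 5.1(a),
$$\frac{\mathbb Q(\{y+\hat e\})}{\mathbb Q(\{y\})}=\prod_{(i,j)\in F}\frac{p(y_{ij}+\hat e_{ij})}{p(y_{ij})}.\tag{5.3}$$
All arguments of $p$ here are at most $n/\delta$, and $\log p(k)=-\kappa k^\alpha+o(n^\alpha)$ uniformly in $k\le n/\delta$. By subadditivity of $k^\alpha$, the logarithm of each factor is at least $-\kappa\hat e_{ij}^\alpha-o(n^\alpha)$. There are at most $2n$ factors, so summing over $y$ completes the proof. ∎

The upper bound rests on separate estimates for the small and the large entries.

**Lemma 5.5.** *For all $\eta>0$ and $\kappa'\in(0,\kappa)$,*
$$\frac1{n^{1+\alpha}}\log\mathbb Q\big(\|Y^{\le}-z\|_\square>\eta n^2\big)\to-\infty,\tag{5.4}$$
$$\mathbb E\exp\Big(\kappa'\sum_{i,j}(Y^>_{ij})^\alpha\Big)\to1.\tag{5.5}$$

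*Proof.* Let $\lambda:=\kappa L^{\alpha-1}/2$, which tends to $0$. For $0\le y\le L$ we have $\lambda y\le\kappa y^\alpha/2$, and so
$$e^{\pm\lambda y}\le1\pm\lambda y+\lambda^2y^2e^{\kappa y^\alpha/2}.$$
Lemma 5.1(b) shows that $\mathbb E[Y_{ij}^2e^{\kappa Y_{ij}^\alpha/2}]\le C$ and that $\mathbb EY^{\le}_{ij}-z_{ij}\to0$, both uniformly in $i,j$. Hence
$$\mathbb E\exp\big(\pm\lambda(Y^\le_{ij}-z_{ij})\big)\le e^{o(\lambda)}.$$
By Markov's inequality and a union bound over $\sigma$ and $\tau$, the probability in (5.4) is at most $4^n\exp(-(\eta-o(1))\lambda n^2)$. This proves (5.4), since $\lambda n^2/n^{1+\alpha}=\frac\kappa2(n/L)^{1-\alpha}\to\infty$.

The expectation in (5.5) is a product of $mn$ factors. Each lies between $1$ and
$$1+\frac1{p(0)}\sum_{k>L}p(k)e^{\kappa'k^\alpha}\le1+Ce^{-(\kappa-\kappa')L^\alpha/2}=1+o(n^{-2}).$$
This proves (5.5). ∎

**Lemma 5.6** (Upper bound). *We have $\log\mathbb Q(T)\le-\kappa\mathcal C+o(n^{1+\alpha})$.*

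*Proof.* For $y\in T$ we have $\operatorname{row}(y^>)-a=\operatorname{row}(z-y^\le)$, and likewise for columns. Therefore
$$\|\operatorname{row}(y^>)-a\|_1+\|\operatorname{col}(y^>)-b\|_1\le2\|y^\le-z\|_\square.\tag{5.6}$$
If also $\|y^\le-z\|_\square\le\eta n^2$, then Lemma 5.2(b) gives
$$\sum_{i,j}(y^>_{ij})^\alpha\ge\mathcal C_\alpha\big(\operatorname{row}(y^>),\operatorname{col}(y^>)\big)\ge\mathcal C-2\eta^\alpha n^{1+\alpha}.\tag{5.7}$$
By (5.5) and Markov's inequality, for large $n$,
$$\mathbb Q(T)\le\mathbb Q\big(\|Y^\le-z\|_\square>\eta n^2\big)+2\exp\big(-\kappa'(\mathcal C-2\eta^\alpha n^{1+\alpha})\big).$$
The first term is negligible by (5.4), because $\mathcal C=O(n^{1+\alpha})$. Now let $\eta\downarrow0$ and $\kappa'\uparrow\kappa$. ∎

*Proof of Theorem A.* Combine Lemmas 5.1(c), 5.4 and 5.6. For the last assertion, use $\mathbb Q(T)\le1$ as the upper bound. ∎

### 5.3 Proofs of Theorems B and C

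*Proof of Theorem B.* By Lemmas 5.1(c) and 5.4, uniformly over sets $\mathcal E$ of matrices,
$$\mathbb P(X\in\mathcal E)\le\mathbb Q(\mathcal E)\exp\big(\kappa\mathcal C+o(n^{1+\alpha})\big).\tag{5.8}$$

(i) This follows from (5.4), (5.6) and (5.8).

(ii) The lower bound follows from (i) and (5.7). For the upper bound, (5.5) and (5.8) give
$$\mathbb P\Big(\sum_{i,j}(X^>_{ij})^\alpha\ge\mathcal C+\eta n^{1+\alpha}\Big)\le2\exp\big((\kappa-\kappa')\mathcal C-\kappa'\eta n^{1+\alpha}+o(n^{1+\alpha})\big).$$
This tends to $0$ when $\kappa'$ is close enough to $\kappa$.

(iii) Write $B:=X^>$. By (i), (ii) and Lemma 5.2(b), in probability,
$$\sum_{i,j}B_{ij}^\alpha-\mathcal C_\alpha\big(\operatorname{row}(B),\operatorname{col}(B)\big)=o(n^{1+\alpha}).\tag{5.9}$$
Fix $\varepsilon>0$ and let $\Gamma:=\{(i,j):B_{ij}\ge\varepsilon n\}$. With probability tending to one, the mass of $B$ outside $\Gamma$ is at most
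$$(\varepsilon n)^{1-\alpha}\sum_{i,j}B_{ij}^\alpha\le C\varepsilon^{1-\alpha}n^2.$$

Let $d$ be the dimension of the space of matrices supported in $\Gamma$ with zero margins. This is the cycle rank of $\Gamma$, so deleting $d$ suitable cells leaves a forest. Let $h$ be an extreme point of the intersection of this space with the cube $\{\max|h_{ij}|\le\varepsilon n\}$. At least $d$ entries of $h$ have modulus $\varepsilon n$. The matrices $B\pm h$ are non-negative and have the margins of $B$.

For $x>0$ and $|y|\le x$, the binomial series gives
$$\tfrac12\big((x+y)^\alpha+(x-y)^\alpha\big)\le x^\alpha-\tfrac{\alpha(1-\alpha)}2x^{\alpha-2}y^2.$$
Since $B_{ij}\le n/\delta$, the left side of (5.9) is therefore at least $d\varepsilon^2n^\alpha/C$. Thus $d=o(n)$, and the deleted cells carry mass $o(n^2)$. As $\varepsilon$ was arbitrary, a forest of maximal $B$-mass satisfies (iii).

(iv) We use Csiszár's entropy argument [8]. The relative entropy of the law of $X$ with respect to $\mathbb Q$ is $-\log\mathbb Q(T)$. Since $\mathbb Q$ is a product measure, this dominates the sum of the relative entropies of the marginals on disjoint sets of cells.

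Choose $\lfloor mn/k\rfloor$ disjoint sets of $k$ cells uniformly at random. Each of them is uniformly distributed, so the relative entropy on $A$, averaged over $A$, is at most
$$\frac{-\log\mathbb Q(T)}{\lfloor mn/k\rfloor}.\tag{5.10}$$
By Lemma 5.4 this is $O(kn^{\alpha-1})$. Pinsker's and Jensen's inequalities finish the proof. ∎

*Proof of Theorem C.* Take any $e\in T(a,b)$ whose support $F$ is a forest, and define $\hat e$, $r'$, $c'$ as in Lemma 5.4.

Fix a large $K$ and condition $\mathbb Q$ on all entries being at most $K$. By Lemma 5.1(b) and $\mu<\infty$, there are numbers $\varepsilon_K\to0$ such that each entry exceeds $K$ with probability at most $\varepsilon_K$, and conditioning changes its mean by at most $\varepsilon_K$. The conditioned entries are independent and still give mass at least $\beta$ to each of $0$ and $1$. Proposition 5.3 yields
$$\mathbb Q(T(r',c'))\ge(1-\varepsilon_K)^{mn}\exp\big(-C_0(\varepsilon_Kn+1)^2-C_1n\log n\big).$$
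Since $C_0$ does not depend on $K$, it follows that $\mathbb Q(T(r',c'))=e^{-o(n^2)}$.

By (2.1), each of the at most $2n$ factors in (5.3) is at least $e^{-o(n)}$, uniformly. Hence $\mathbb Q(T)=e^{-o(n^2)}$. Lemma 5.1(c) now gives the formula for $Z(r,c)$, and (5.10) gives (iv) for fixed $k$.

For fixed $L$, put $\varepsilon'_L:=p(0)^{-1}\sum_{k>L}kp(k)$. Hoeffding's inequality and a union bound show that
$$\mathbb Q\big(\|Y^\le-z\|_\square>(\varepsilon'_L+1/L)n^2\big)\le4^ne^{-2n^2/L^4}.$$
After division by $\mathbb Q(T)$, this still tends to $0$. Letting $L_n\to\infty$ slowly enough and using (5.6) gives (i). ∎

### 5.4 Proofs of the applications

We first record some identities for the Euclidean algorithm. Telescoping gives
$$\sum_{k=0}^Kq_k\ell_k=1+\gamma-\ell_K-\ell_{K+1},\qquad\sum_{k=0}^Kq_k\ell_k^2=\gamma-\ell_K\ell_{K+1}.\tag{5.11}$$
Define $w_{-1}:=(1,0)$, $w_0:=(0,1)$ and $w_{k+1}:=w_{k-1}+q_kw_k$. For $w=(w',w'')$ let $\chi(w):=w'-\gamma w''$. By induction, consecutive vectors $w_k,w_{k+1}$ form a basis of $\mathbb Z^2$, and
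$$\chi(w_k)=(-1)^{k+1}\ell_k,\qquad(\gamma,1)=\ell_{k+1}w_k+\ell_kw_{k+1}.\tag{5.12}$$
Moreover, $0\le w_k\le w_{k+1}$ componentwise for $k\ge0$.

*Proof of Proposition 3.1.* We build $e^*$ in stages, and call rows and columns *lines*. At stage $k$, there are $n\ell_k$ lines of one kind, each lacking mass $\ell_{k-1}$, and $n\ell_{k-1}$ lines of the other kind, each lacking mass $\ell_k$. This describes the empty matrix when $k=0$.

Assign $q_k$ lines of the second kind to each line of the first kind, using none twice, and put $\ell_k$ in the cells where they cross. This creates $nq_k\ell_k$ entries. It leaves $n\ell_{k+1}$ lines lacking $\ell_k$ and $n\ell_k$ lines lacking $\ell_{k+1}$, which is stage $k+1$. The construction ends when $\ell_{k+1}=0$.

The matrices $e$ and $e^*$ have the same total mass, so (3.2) is equivalent to
$$\sum_{i,j}(e_{ij}-s)_+\le\sum_{i,j}(e^*_{ij}-s)_+.$$
Both sides vanish for $s\ge\gamma$. Otherwise, choose $K\ge0$ with $\ell_{K+1}\le s<\ell_K$.

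Consider the connected components of the graph $\{(i,j):e_{ij}>s\}$, including isolated vertices. A component with $w'$ rows and $w''$ columns has at least $w'+w''-1$ edges. With $w=(w',w'')$, the mass on its edges is at most
$$\min(w',\gamma w'')=\tfrac12\big(w'+\gamma w''-|\chi(w)|\big).$$
The vectors $w$ of all components sum to $n(\gamma,1)$. Hence
$$\sum_{i,j}(e_{ij}-s)_+\le n\gamma-sn(1+\gamma)+\sum_{\text{components}}\big(s-\tfrac12|\chi(w)|\big).\tag{5.13}$$

Write $w=xw_K+yw_{K+1}$ with $x,y\in\mathbb Z$. We claim that
$$\min(x\ell_K,\,y\ell_{K+1})\le s(x+y-1).\tag{5.14}$$
Recall that $w\ge0$ and $w\ne0$. There are three cases.

- If $x\ge1$ and $y\ge0$, then $y\ell_{K+1}\le sy\le s(x+y-1)$.
- If $x\le0$, then $y\ge1$, and $x\ell_K\le sx\le s(x+y-1)$.
- If $y<0$, then $w\le(x+y)w_K$ forces $x+y\ge1$, and $y\ell_{K+1}\le0\le s(x+y-1)$.

By (5.12), $|\chi(w)|=|x\ell_K-y\ell_{K+1}|$. Thus (5.14) can be rewritten as
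$$s-\tfrac12|\chi(w)|\le x\big(s-\tfrac12\ell_K\big)+y\big(s-\tfrac12\ell_{K+1}\big).$$
Again by (5.12), the coordinates $x$ sum to $n\ell_{K+1}$ over all components, and the coordinates $y$ sum to $n\ell_K$. So the right side of (5.13) is at most
$$n\big(\gamma-\ell_K\ell_{K+1}-s(1+\gamma-\ell_K-\ell_{K+1})\big).$$
By (5.11), this equals $n\sum_{k\le K}q_k\ell_k(\ell_k-s)=\sum(e_{ij}^*-s)_+$, which proves (3.2). Integrating by means of (4.2) gives the value of $\mathcal C_\alpha(\mathbf 1,\gamma\mathbf 1)$. ∎

*Proof of Proposition 3.3.* We show more generally that
$$\gamma\mapsto\int\varphi\,d\nu_\gamma\quad\text{is continuous for every $\varphi$ as in Lemma 5.2}.\tag{5.15}$$
By telescoping, the terms with $k>J$ contribute at most
$$(\ell_J+\ell_{J+1})\,\varphi(\ell_{J+1}).\tag{5.16}$$
The numbers $\gamma$ with given digits $q_0,\dots,q_J$ form an interval, on which $\ell_0,\dots,\ell_{J+1}$ are affine in $\gamma$ by (5.12). An irrational $\gamma_0$ is interior to such an interval for every $J$, and $\ell_J(\gamma_0)\to0$. This proves continuity at irrational points.

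Let $\gamma_0=P/N$ in lowest terms. If $\gamma_0<1$, it has two continued fraction expansions, one ending in a digit $q\ge2$ and the other in $q-1,1$. For small $h\ne0$, the digits of $\gamma_0+h$ begin with one of these, according to the sign of $h$. If $\gamma_0=1$, they begin with the digit $1$. Denote this initial string by $q_0,\dots,q_J$. Then $w_{J+1}=(P,N)$, and (5.12) gives
$$\ell_{J+1}=N|h|,\qquad\ell_J=1/N+O(|h|).$$

As $h\to0$, the affine functions $\ell_0,\dots,\ell_J$ have positive limits, and $\sum_{k\le J}q_k\ell_k\delta_{\ell_k}$ tends to $\nu_{\gamma_0}$. For the expansion ending in $q-1,1$, the last two atoms merge in this limit. Together with (5.16), this proves (5.15).

Now take $\varphi(x)=x^\alpha$. The terms with $k\le J$ sum to $W_\alpha(\gamma_0)+O(|h|)$. The next term is
$$q_{J+1}\ell_{J+1}^{1+\alpha}=(\ell_J-\ell_{J+2})\,\ell_{J+1}^\alpha=N^{\alpha-1}|h|^\alpha+O(|h|^{1+\alpha}).$$
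The remaining terms sum to $O(|h|^{1+\alpha})$, by (5.16) with $J+1$ in place of $J$. ∎

*Proof of Theorem 3.2.* Put $t:=\rho-\mu$ and $\gamma_n:=m/n$. For large $n$ we have $r_i>\mu n$ and $c_j>\mu m$. The concave objective in (2.2) then has positive partial derivatives at $u=v=0$, so this point is a maximizer. Thus
$$H(r,c)=0,\qquad a_i=tn+o(n),\qquad b_j=t\gamma_nn+o(n).$$
Lemma 5.2(b) and Propositions 3.1 and 3.3 give $\mathcal C_\alpha(a,b)=(t^\alpha W_\alpha(\gamma)+o(1))n^{1+\alpha}$. The first claim follows from Theorem A.

For the second claim, take $L$ as in Theorem B and let $\tilde B:=X^>/(tn)$. By Theorem B, on events of probability tending to one, and with deterministic bounds on the error terms,
$$\|\operatorname{row}(\tilde B)-\mathbf 1\|_1+\|\operatorname{col}(\tilde B)-\gamma_n\mathbf 1\|_1=o(n),\qquad\frac1n\sum_{i,j}\tilde B_{ij}^\alpha=W_\alpha(\gamma)+o(1).\tag{5.17}$$
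It suffices to treat an arbitrary deterministic sequence satisfying (5.17). Set
$$\Phi_n(s):=\frac1n\sum_{i,j}\min(\tilde B_{ij},s),\qquad\Phi(s):=\int\min(x,s)\,\nu_\gamma(dx).$$
Lemma 5.2(b), (3.2) and (5.15), applied with $\varphi=\min(\cdot,s)$, give $\liminf_n\Phi_n(s)\ge\Phi(s)$ for every $s>0$. By dominated convergence, $\int(\Phi-\Phi_n)_+\,s^{\alpha-2}ds\to0$. By (4.2) and (5.17), also $\int(\Phi_n-\Phi)\,s^{\alpha-2}ds\to0$. Hence $\Phi_n\to\Phi$ in $L^1(s^{\alpha-2}ds)$.

For $g\in C_c^2((0,\infty))$ we have $g(x)=-\int_0^\infty\min(x,s)g''(s)\,ds$. Therefore
$$\frac1n\sum_{i,j}g(\tilde B_{ij})=-\int\Phi_n\,g''\,ds\longrightarrow-\int\Phi\,g''\,ds=\int g\,d\nu_\gamma.$$
This extends to continuous $g$ with compact support by approximation from above and below. Since $L=o(n)$, entries of $X$ that are at most $L$ do not contribute for large $n$. ∎

*Proof of Corollary 3.4.* Keep the notation of the preceding proof, and note that $\nu_1=\delta_1$. Fix $\varepsilon\in(0,1/4)$. Then $n+o(n)$ entries of $\tilde B$ lie in $[1-\varepsilon,1+\varepsilon]$.

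A line containing $j\ge2$ of these entries has sum at least $1+j/4$. By (5.17), only $o(n)$ of them share a line with another one. Discard those, and complete the positions of the rest to a permutation matrix $\Pi$. Since $\tilde B$ has total mass $n+o(n)$,
$$\sum_{i,j}|\tilde B_{ij}-\Pi_{ij}|\le2\varepsilon n+o(n).$$
As $\varepsilon$ was arbitrary, a permutation matrix minimizing the left side satisfies the first claim.

All entries of $X$ are at most $n/\delta$. In Hilbert–Schmidt norm we thus obtain
$$\|X^>-tn\Pi\|_{\mathrm{HS}}^2=o(n^3),\qquad\|X^\le\|_{\mathrm{HS}}^2\le L\sum_ir_i=o(n^3).$$
Every singular value of $tn\Pi$ equals $tn$. The Hoffman–Wielandt inequality for singular values gives
$$\sum_i(s_i(X)-tn)^2\le\|X-tn\Pi\|^2_{\mathrm{HS}}=o(n^3),$$
which is the second claim. ∎
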